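\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ord}{\mathrm{ord}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Stability of associated hypersurfaces]{Stability of the dual variety and the higher associated hypersurfaces of a complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L24, 14M10 (Primary), 14N05, 14M15 (Secondary)}

\begin{abstract}
We study the GIT stability of the associated hypersurfaces of a smooth complete intersection: the sequence of divisors in Grassmannians which starts with the Chow form and ends with the dual variety. For equations of equal degree, quadric hypersurfaces aside, we prove that all of them are stable, except that for the dual of an intersection of two quadrics we only obtain semistability. The main step is to show that their normalized Hilbert--Mumford weights form a monotone sequence. Furthermore, we prove that the dual variety is stable for arbitrary degrees, provided they are all at least three.
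\end{abstract}

\maketitle

\section{Introduction}

To apply Geometric Invariant Theory (GIT) to projective varieties one has to represent each variety by a form, and then decide whether smooth varieties give stable forms. For the equation of a hypersurface this is a theorem of Mumford \cite[Proposition 4.2]{MFK}. Beyond curves, most results in higher codimension are asymptotic, so they replace the given embedding by a much larger one (see \cite{Mum,Gie,Don}).

In this article, we consider a smooth complete intersection $X\subset\PP^N$ of dimension $n\geq1$ and codimension $c$ in its given embedding. Gelfand, Kapranov and Zelevinsky attach to $X$ a sequence of forms $R_0,\ldots,R_n$, the equations of its \emph{associated hypersurfaces} (see \cite[Chapters 3 and 4]{GKZ}, \cite{Kohn}). The form $R_q$ vanishes on the linear spaces of dimension $c+q-1$ which fail to meet $X$ transversally. Thus $R_0$ is the Chow form, $R_1$ is the Hurwitz form \cite{Stu}, and $R_n$ is the equation of the dual variety $X^\vee$. The first two govern the K-energy of $X$, by work of Paul \cite{Paul}. The problem we address is whether these forms are stable, in particular the higher ones.

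Earlier work is about the equations of $X$ or about $R_0$. Benoist \cite{Ben14} studied stability on parameter spaces of equations; see also \cite[Section 3]{CDG} for divisors on a quadric. Sano \cite{Sano} and Lee \cite{Lee} gave criteria for Chow stability. Stability of the equations does not formally pass to $R_q$. Indeed, $R_q$ is a polynomial in the equations, and it vanishes identically on their limit as soon as the limit has a large singular locus. We know of no earlier result on the stability of the higher forms which applies to all smooth hypersurfaces of a given degree $d\geq3$ in every dimension.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth complete intersection of $c$ hypersurfaces of degree $d\geq2$, with $(c,d)\neq(1,2)$. Then $R_q$ is semistable for all $0\leq q\leq n$. It is stable, except possibly when $c=d=2$ and $q=n$.
\end{theorem}

The forms $R_q$ live in different representations, but their Hilbert--Mumford functions $\mu(R_q,-)$ can be compared. With our sign convention, stability means that $\mu$ is negative. The next result says that the dual variety is always the closest to being unstable.

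\begin{theorem}\label{thm:monotone}
Let $X$ be as in Theorem \ref{thm:main} and let $A_q=\binom{c+q}{c}(d-1)^q$. For every one-parameter subgroup $\lambda$ of $\SL_{N+1}$ we have
$$\frac{\mu(R_0,\lambda)}{A_0}\leq\frac{\mu(R_1,\lambda)}{A_1}\leq\cdots\leq\frac{\mu(R_n,\lambda)}{A_n}\leq0.$$
\end{theorem}

For the dual variety there is a second argument, which does not require the degrees to be equal.

\begin{theorem}\label{thm:dual}
Let $X$ be a smooth complete intersection of hypersurfaces of degrees $d_1,\ldots,d_c\geq3$. Then the dual hypersurface $X^\vee$ is stable.
\end{theorem}

As a consequence, the associated hypersurfaces give a family of GIT quotients, and no smooth complete intersection changes its stability when the polarization varies.

\begin{corollary}\label{cor:walls}
Let $X$ be as in Theorem \ref{thm:main}. Then $([R_0],\ldots,[R_n])$ is stable for every ample linearization on the corresponding product of projective spaces. Moreover, fix $q$, with $q<n$ if $c=d=2$. Two such varieties of the same type give the same point of the GIT quotient of the space of forms containing $R_q$ if and only if they are projectively equivalent.
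\end{corollary}

\subsection{Conventions and notation}
We work over $\mathbb C$. Let $V=H^0(\PP^N,\cO(1))$. We always assume that $X$ is a smooth complete intersection of dimension $n=N-c\geq1$ and degrees $d_1,\ldots,d_c\geq2$, and we write $D=d_1\cdots d_c$. When all the degrees equal $d$ we put $e=d-1$, and $W\subset\Sym^dV$ is the span of the equations.

Given a non-trivial one-parameter subgroup $\lambda$ of $\SL(V)$, we choose a basis $x_0,\ldots,x_N$ of $V$ on which it acts with weights $r_0\geq\cdots\geq r_N$. Thus $\sum r_j=0$ and $r_0>0$. For a non-zero vector $R$ in a representation of $\SL(V)$, let $\mu(R,\lambda)$ be the least weight of a non-zero homogeneous component of $R$. By the Hilbert--Mumford criterion \cite[Theorem 2.1]{MFK}, $R$ is stable (respectively semistable) if and only if $\mu(R,\lambda)<0$ (respectively $\leq0$) for all such $\lambda$.

Let $\mathrm{Fl}\subset\PP^N\times(\PP^N)^\vee$ be the variety of pairs $(x,h)$ with $h(x)=0$, and let $H,H'$ be the two hyperplane classes. The \emph{conormal variety} $C\subset\mathrm{Fl}$ consists of the pairs such that $h$ is tangent to $X$ at $x$. It is the bundle of lines in
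$$N_X^*(1)=\bigoplus_l\cO_X(1-d_l)\subset V\otimes\cO_X.$$
Hence $C$ is smooth of dimension $N-1$, the class $H'$ is ample on $C$, and the projection $\gamma\colon C\to X^\vee$ is finite. The \emph{polar degrees} of $X$ are
\begin{equation}\label{eq:polar}
\delta_i=H^{n-i}H'^{\,c-1+i}\cdot C=D\,S_i(d_1-1,\ldots,d_c-1),
\end{equation}
where $S_i$ is the complete symmetric polynomial of degree $i$.

For $0\leq q\leq n$, let $G_q$ be the Grassmannian of $(c+q-1)$-planes in $\PP^N$, and let
$$J_q=\{(x,\Lambda,h)\ |\ (x,h)\in C,\ \Lambda\in G_q,\ x\in\Lambda\subset\{h=0\}\}.$$
This is an irreducible variety of dimension $\dim G_q-1$. Since $X^\vee$ is a hypersurface, the image of $J_q$ in $G_q$ is a hypersurface \cite{Kohn}. We define $R_q$ as the equation of the push-forward of the cycle $J_q$. It is a power of the reduced equation (in fact the first power, but this is irrelevant for stability).

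\section{GIT setting}\label{sec:setting}

Fix $\lambda$ and let $t$ be a coordinate on $\PP^1$. Let $\mathcal V\cong\bigoplus\cO_{\PP^1}(r_j)$ be the vector bundle which equals $V\otimes\cO$ away from $0$ and is generated by the $t^{-r_j}x_j$ near $0$. It has degree zero. Let $\mathcal P=\mathrm{Proj}\,\Sym\,\mathcal V$, and let $\mathcal F$ and $\mathcal G_q$ be the associated bundles with fibers $\mathrm{Fl}$ and $G_q$. The classes $H$ and $H'$ extend to the tautological classes whose direct images are $\mathcal V$ and $\mathcal V^*$. We write $F$ for the class of a fiber over $\PP^1$.

\begin{definition}
Let $\mathcal X\subset\mathcal P$ and $\mathcal C\subset\mathcal F$ be the closures of $X\times(\PP^1\setminus0)$ and $C\times(\PP^1\setminus0)$. The \emph{polar weights} of $X$ with respect to $\lambda$ are
$$a_i=H^{n+1-i}H'^{\,c-1+i}\cdot\mathcal C,\qquad0\leq i\leq n+1.$$
We also put $w_q=\sum_{i=0}^q(-1)^{q-i}a_i$ for $0\leq q\leq n+1$.
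\end{definition}

Since $\mathcal C$ maps onto $\mathcal X$, which has dimension $n+1$, we have $H^{n+2}\cdot\mathcal C=0$. For $q=0$ the following lemma is the usual expression of the Chow weight as an intersection number, which goes back to \cite{Mum}.

\begin{lemma}\label{lem:weights}
We have $\mu(R_q,\lambda)=-w_q$ for $0\leq q\leq n$, and $w_{n+1}=0$.
\end{lemma}

\begin{proof}
Put $m=c+q$ and
$$\Theta_m=\sum_{b=0}^{m-1}(-1)^{m-1-b}H^{N-b}H'^{\,b},$$
so that $w_q=\Theta_m\cdot\mathcal C$. On $\PP^N\times(\PP^N)^\vee$ we have $(H+H')\Theta_m=H^{N+1-m}H'^{\,m}$. The push-forward from $H^*(\mathrm{Fl},\mathbb Q)$ to the cohomology of this product is injective, because the restriction map is surjective. Therefore $\Theta_{N+1}=0$ on $\mathrm{Fl}$, and for $m\leq N$ the class $\Theta_m$ is that of $\{(x,h)\,|\,x\in\Lambda\subset\{h=0\}\}$ for a fixed $\Lambda\in G_q$.

As $\deg\mathcal V=0$, the bundle $\mathcal V$ is topologically trivial. A trivialization identifies all its flag bundles with products, compatibly with the projections and the tautological classes. In particular $w_{n+1}=0$.

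Let $q\leq n$ and $\mu=\mu(R_q,\lambda)$. The form $t^{-\mu}R_q$ is regular and not identically zero on the fiber of $\mathcal G_q$ over $0$. Hence the closure $\mathcal D$ of $\mathrm{div}(R_q)\times(\PP^1\setminus0)$ has class $(\deg R_q)\sigma_1-\mu F$, where $\sigma_1$ is the Pl\"ucker class. Its intersection number with the topological section $\{\Lambda\}\times\PP^1$ is $-\mu$. On the other hand, $\mathcal D$ is obtained by pulling $\mathcal C$ back to the bundle of flags $(x,\Lambda,h)$ and pushing it forward to $\mathcal G_q$. By the projection formula, the same number equals $\Theta_m\cdot\mathcal C$.
\end{proof}

We will need another description of the $a_i$. Choose a smooth projective variety $\widetilde{\mathcal X}$ with a birational morphism to $\mathcal X$, an isomorphism over $\PP^1\setminus0$, on which $N_X^*(1)$ extends to a subbundle
$$\mathcal K\subset\Omega_{\mathcal P/\PP^1}(H)\subset\mathcal V\otimes\cO$$
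(we omit pull-backs from the notation). The bundle of lines in $\mathcal K$ maps birationally to $\mathcal C$. Writing $s(\mathcal K)=c(\mathcal K)^{-1}$ for the Segre class, we obtain
\begin{equation}\label{eq:segre}
a_i=s_i(\mathcal K)\cdot H^{n+1-i}.
\end{equation}
Finally, we fix an integer $M$ such that $H+MF$ is very ample on $\mathcal P$.

\section{Concavity of the polar weights}

In this section all the equations have degree $d=e+1\geq2$. Then $C=X\times\PP^{c-1}$ and $H'|_C=eH+\xi$, where $\xi$ is the hyperplane class of $\PP^{c-1}$. We normalize the polar weights by
$$u_i=\frac{a_i}{B_i},\qquad B_i=\binom{c-1+i}{i}e^i.$$
For $c=1$ the next lemma is the Hodge index theorem. In general we use Okounkov bodies, in the spirit of the concave transforms of \cite{BC,WN}. Recall from \cite{LM} that a flag of subvarieties, smooth at its last point, on a projective variety of dimension $k$ associates to each ample $\mathbb Q$-divisor $L$ a convex body $\Delta(L)\subset\mathbb R^k$. It is homogeneous in $L$, it has volume $L^k/k!$, and $\Delta(L)+\Delta(L')\subset\Delta(L+L')$.

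\begin{lemma}\label{lem:concave}
For $1\leq i\leq n$ we have $u_{i-1}+u_{i+1}\leq2u_i$.
\end{lemma}

\begin{proof}
Let $\mathcal C_i$ be the intersection of $\mathcal C$ with $n-i$ general members of $|H+MF|$. By Bertini's theorem it is a variety of dimension $c+i$. Its general fiber lies in the smooth locus and has the form $Y\times\PP^{c-1}$, where $Y$ is a smooth connected linear section of $X$ of dimension $i$. Fix a compact interval in $(0,\infty)$, and choose $M'$ such that $L_s=H'+sH+M'F$ is ample for every $s$ in this interval. Put $\sigma=e+s$, so that $L_s$ restricts to $\sigma H+\xi$ on $Y\times\PP^{c-1}$.

Choose the flag on $\mathcal C_i$ which starts with a general fiber, continues with the inverse image of a flag on $Y$, and ends with a linear flag on $\PP^{c-1}$. For rational $s$, forgetting the first coordinate maps $\Delta(L_s)$ into the Okounkov body of the fiber, because the fiber has trivial normal bundle. This map is surjective by Serre vanishing. By the K\"unneth formula the body of the fiber is $\sigma\Delta_Y\times T$, where $\Delta_Y=\Delta(H|_Y)$ and $T$ is a simplex.

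For $(y,\theta)\in\Delta_Y\times T$, let $\ell_s(y,\theta)$ be the length of the segment of $\Delta(L_s)$ lying over $(\sigma y,\theta)$. Both $L_s$ and $(\sigma y,\theta)$ are affine in $s$, so $\ell_s(y,\theta)$ is concave in $s$. Hence
$$\frac{L_s^{c+i}\cdot\mathcal C_i}{\sigma^i}=(c+i)!\int_{\Delta_Y\times T}\ell_s(y,\theta)\,dy\,d\theta$$
is a concave function of $s$.

Expand $L_s^{c+i}(H+MF)^{n-i}\cdot\mathcal C$. The terms containing $F$ are computed on $X\times\PP^{c-1}$, and they are constant multiples of $\sigma^{i+1}$ and $\sigma^i$. They do not affect concavity. The remaining part is
$$\sum_{l=0}^{i+1}\binom{c+i}{c-1+l}s^{i+1-l}a_l=\binom{c+i}{c-1}\sigma^{i+1}P(e/\sigma),$$
where $P(z)=\sum_l\binom{i+1}{l}z^l(1-z)^{i+1-l}u_l$. Thus $\sigma P(e/\sigma)$ is concave for $\sigma>e$. Its second derivative is $e^2\sigma^{-3}P''(e/\sigma)$. Letting $\sigma\to e$ we get
$$0\geq P''(1)=i(i+1)(u_{i+1}-2u_i+u_{i-1}).\qedhere$$
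\end{proof}

We also need a bound on the first increment. We filter polynomials by powers of a regular sequence, a device familiar from \cite{CZ}.

\begin{lemma}\label{lem:first}
We have $a_1\leq(ce+d)a_0$.
\end{lemma}

\begin{proof}
Take $n$ general members of $|H+MF|$. They cut out a projective subbundle $\mathcal P'=\mathrm{Proj}\,\Sym\,\mathcal U$, where $\mathcal U=\mathcal V/\cO(-M)^{\oplus n}$ has rank $c+1$ and degree $nM$. On $\widetilde{\mathcal X}$ they cut out a smooth connected curve $Y$, finite of degree $D=d^c$ over $\PP^1$. The natural map
\begin{equation}\label{eq:transversal}
\mathcal K(-H)|_Y\longrightarrow\Omega_{\mathcal P'/\PP^1}|_Y
\end{equation}
is an isomorphism at the points over $0$. Indeed, the pairs formed by a point $y\in\widetilde{\mathcal X}_0$ and a $c$-plane through its image form a family of the same dimension as the Grassmannian of $c$-planes. Those for which the plane is not transversal to the $n$-plane defined by $\mathcal K_y$ form a family of smaller dimension, and $\mathcal P'_0$ is a general $c$-plane.

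Let $B\to\PP^1$ be the Galois closure of $Y\to\PP^1$, say of degree $b$. For each of the $D$ maps $p\colon B\to Y$ over $\PP^1$ put $L_p=p^*\cO(H)$ and $N_p=p^*\mathcal K(-H)$. Away from $0$ we have $N_p=W\otimes L_p^{-d}$. By \eqref{eq:segre},
\begin{equation}\label{eq:degrees}
\sum_p\deg L_p=b(a_0+nMD),\qquad\sum_p\deg N_p=-b(a_1+ca_0+cd\,nMD).
\end{equation}

Let $I$ be the ideal generated by $W$ in the coordinate ring of the generic fiber of $\mathcal P'\times_{\PP^1}B$. It defines $D$ reduced points. Let $\mathcal I_j\subset\Sym^m\mathcal U_B$ be the subbundle with generic fiber $(I^j)_m$. Since $I$ is generated by a regular sequence, $I^j/I^{j+1}$ is the free module on $\Sym^jW$ over the coordinate ring of these points. Therefore, taking the Taylor term of order $j$ at each point gives a map
$$\mathcal I_j/\mathcal I_{j+1}\longrightarrow\bigoplus_pL_p^m\otimes\Sym^jN_p$$
which is injective at the generic point of $B$, and bijective there if $m-jd\geq ce$.

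This map is regular on all of $B$. Over $0$ this holds because Taylor coefficients of a regular section are regular and \eqref{eq:transversal} is an isomorphism. At any other point $W$ cuts out a finite scheme in the fiber of $\mathcal P'$. Hence the quotient by $(W)^j$ is flat over $B$ there, and the local sections of $\mathcal I_j$ are combinations of elements of $\Sym^jW$ with regular coefficients.

Now compare degrees as $m\to\infty$. Only $j\leq m/d$ occur. The boundedly many $j$ with $0\leq m-jd<ce$ contribute at most $O(m^c)$, since the targets have rank $O(m^{c-1})$ and maximal slope $O(m)$. We obtain
\begin{align*}
\frac{b\,nM}{(c+1)!}\,m^{c+1}&\leq\sum_p\sum_{j\leq m/d}\binom{j+c-1}{c-1}\Big(m\deg L_p+\frac jc\deg N_p\Big)+O(m^c)\\
&=\frac{m^{c+1}}{(c+1)!\,D}\sum_p\Big((c+1)\deg L_p+\frac1d\deg N_p\Big)+O(m^c).
\end{align*}
After substituting \eqref{eq:degrees} the terms containing $M$ cancel. What remains is $0\leq(c+1)a_0-(a_1+ca_0)/d$, as claimed.
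\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
Put $g=ce/d$ and
$$v_q=(q+g)u_{q-1}-(q+g-1)u_q,\qquad1\leq q\leq n+1.$$
Lemma \ref{lem:first} says that $v_1\geq0$. Moreover $v_{q+1}-v_q=(q+g)(2u_q-u_{q-1}-u_{q+1})$, so Lemma \ref{lem:concave} gives
\begin{equation}\label{eq:increasing}
0\leq v_1\leq v_2\leq\cdots\leq v_{n+1}.
\end{equation}
Let $z_q=w_q/A_q$ for $0\leq q\leq n+1$. By Lemma \ref{lem:weights} we have $z_{n+1}=0$, and we must show that $z_{q-1}\geq z_q$. Dividing $a_q=w_q+w_{q-1}$ by $B_q$ we find
$$ce\,u_q=e(q+c)z_q+qz_{q-1},$$
where the last term is absent if $q=0$. Put $y_q=e(q+c)(q+g-1)(z_{q-1}-z_q)$ for $q\geq1$. Substituting in the definition of $v_q$ and using $e(q+c)+q=d(q+g)$, we obtain
\begin{equation}\label{eq:recursion}
y_1=ce\,v_1,\qquad y_{q+1}+\eta_qy_q=ce\,v_{q+1},\qquad\eta_q=\frac{q(q+g+1)}{e(q+c)(q+g-1)}.
\end{equation}

We claim that $0<\eta_q\leq1$. If $c\geq2$, then $g\geq1$ and
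\begin{equation}\label{eq:eta}
\eta_q\leq\frac{q+2}{e(q+c)}\leq1.
\end{equation}
If $c=1$, then $e\geq2$ and $g\geq\frac23$, and the claim follows from $q(q+\frac53)\leq2(q+1)(q-\frac13)$. By \eqref{eq:increasing}, \eqref{eq:recursion} and induction on $q$, we conclude that $0\leq y_q\leq ce\,v_q$ for all $q$.
\end{proof}

\section{Linear subspaces and the dual hypersurface}

In this section the degrees $d_l$ may be different. We find a monomial of $R_n$ of negative weight by restricting $R_n$ to a suitable line. Our first lemma is close to Teissier's description of the class of a variety by means of polar curves \cite{Tei}.

\begin{lemma}\label{lem:lines}
Let $\ell\not\subset X^\vee$ be the line spanned by $h_0,h_1\in V$. Then $R_n|_\ell$ vanishes at $h_0$ to order at most $\delta_{n-1}$. If $h_1$ is a general element of $V$, the inequality is strict.
\end{lemma}

\begin{proof}
Let $h_2\in V$ be general and let $\Pi$ be the plane spanned by $h_0,h_1,h_2$. Since $\gamma$ is finite, $\Gamma=\gamma^{-1}(\Pi)$ is a curve. As a cycle it satisfies $\gamma_*\Gamma=\mathrm{div}(R_n|_\Pi)$ and $H\cdot\Gamma=\delta_{n-1}$. Write the points of $\Pi$ near $h_0$ as $h=h_0+\alpha h_1+\beta h_2$. The order we want is $\sum\ord(\beta)$, summed over the branches of $\Gamma$ above $h_0$, with their multiplicities.

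The form $h_2$ does not vanish at the finitely many points where $h_0$ is tangent to $X$. So along such a branch $(x,h)$ we may normalize $h_2(x)=1$. Put $\xi_0=h_0(x)$ and $\xi_1=h_1(x)$. The relations $h(x)=0$ and $h(dx)=0$ give
$$\xi_0+\alpha\xi_1+\beta=0,\qquad d\xi_0+\alpha\,d\xi_1=0,\qquad\xi_1\,d\alpha+d\beta=0.$$
The function $\beta$ is not identically zero, since $\gamma$ is finite and $\ell\not\subset X^\vee$. Hence neither is $\alpha$. The third relation gives $\ord(\beta)=\ord(\alpha\xi_1)$, and then the first gives $\ord(\xi_0)\geq\ord(\beta)$. If $h_1$ is general, $\xi_1$ is a unit, and the second relation gives $\ord(\xi_0)>\ord(\alpha)=\ord(\beta)$.

If $\xi_0$ does not vanish identically on any of these branches, then $\sum\ord(\xi_0)\leq H\cdot\Gamma=\delta_{n-1}$ and we are done. Otherwise $\xi_1$ is constant on some branch and $\beta=-\xi_1\alpha$, so $\Pi\cap X^\vee$ contains a line through $h_0$. As $\Pi\supset\ell$ is general, $X^\vee$ is then a cone with vertex $h_0$. By biduality $X\subset\{h_0=0\}$, which is impossible.
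\end{proof}

\begin{lemma}\label{lem:linear}
If $X^\vee$ contains a linear space of dimension $k$, then $2k\leq N+c-2$.
\end{lemma}

\begin{proof}
The corresponding hyperplanes have a base locus $\Lambda$ of dimension $N-1-k$. By Bertini's theorem, a general one can only be tangent to $X$ at points of $\Lambda$. The fibers of $C\to X$ have dimension $c-1$, so $k\leq(N-1-k)+(c-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
We regard $R_n$ as a form of degree $\delta_n$ in the coefficients $b_j$ of $h=\sum b_jx_j$, where $b_j$ has weight $-r_j$. Let $k=\lfloor(N+c)/2\rfloor$. By Lemma \ref{lem:linear}, the line joining $x_0$ to a general combination of $x_1,\ldots,x_k$ does not lie in $X^\vee$. By Lemma \ref{lem:lines}, $R_n$ contains a monomial in $b_0,\ldots,b_k$ in which $b_0$ has exponent at least $\delta_n-\delta_{n-1}$. Moreover
\begin{equation}\label{eq:trace}
0=\sum r_j\leq kr_0+(N+1-k)r_k,
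\end{equation}
and $N+1-k\geq(n+2)/2$. Therefore
\begin{equation}\label{eq:dualbound}
-\mu(R_n,\lambda)\geq(\delta_n-\delta_{n-1})r_0+\delta_{n-1}r_k\geq r_0\Big(\delta_n-\frac{2(n+c+1)}{n+2}\,\delta_{n-1}\Big).
\end{equation}
Let $e_{\min}=\min_l(d_l-1)\geq2$. Euler's formula, the identity $\sum_l\partial_lS_n=(n+c-1)S_{n-1}$ and \eqref{eq:polar} give
$$\delta_n\geq e_{\min}\,\frac{n+c-1}{n}\,\delta_{n-1}.$$
Thus the right hand side of \eqref{eq:dualbound} is positive, unless $X$ is a cubic hypersurface, in which case it is zero.

Suppose that $X$ is a cubic and $\mu(R_n,\lambda)=0$. Then \eqref{eq:trace} is an equality, so $r_k=r_N<r_0$. Applying Lemma \ref{lem:lines} to a general line through $x_0$, we find a monomial in which $b_0$ has exponent greater than $\delta_n-\delta_{n-1}$. Hence the first inequality in \eqref{eq:dualbound} is strict, a contradiction.
\end{proof}

\section{From semistability to stability}

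For $d\geq3$, stability will follow by combining Theorems \ref{thm:monotone} and \ref{thm:dual}. For quadrics we have to study the case of equality. We use two facts about smooth complete intersections of $c\geq2$ quadrics. The systems of equations which do not define one are the zeros of a single polynomial, the discriminant, invariant under $\SL_c\times\SL(V)$ \cite{Ben12}. Moreover, their stabilizers in $\SL(V)$ are finite \cite{Ben13}.

\begin{lemma}\label{lem:equality}
Let $d=2$ and $c\geq2$. There is no non-trivial one-parameter subgroup for which $a_0=a_1=a_2=0$.
\end{lemma}

\begin{proof}
Suppose that $\lambda$ is one. By Theorem \ref{thm:monotone} the Chow form $R_0$ is semistable. Since $\mu(R_0,\lambda)=0$, so is its limit, which is the Chow form of the cycle $\mathcal X_0$. A cycle supported in a hyperplane is unstable, so the support of $\mathcal X_0$ spans $\mathcal P_0$.

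Let $\Sigma\subset\widetilde{\mathcal X}$ be the smooth surface cut out by $n-1$ general members of $|H+MF|$. It has connected fibers over $\PP^1$. Put $\mathcal Q=\mathcal K(H)|_\Sigma$. The bundle $\mathcal K(H)$ is trivial on the general fiber of $\widetilde{\mathcal X}$. So by \eqref{eq:segre} the numbers $s_2(\mathcal Q)$ and $c_1(\mathcal Q)\cdot H$ are linear combinations of $a_0,a_1,a_2$, and they vanish. Let $\mathcal E\subset\Sym^2\mathcal V$ be the subbundle which extends $W$. Differentiation gives a map $\varphi\colon\mathcal E\otimes\cO_\Sigma\to\mathcal Q$, which is an isomorphism away from $\Sigma_0$. We claim that it is an isomorphism everywhere.

Let $Q\neq0$ be a quadric in the fiber $\mathcal E_0$. Choose a full flag of subbundles of $\mathcal E$ whose first member $\mathcal L$ passes through $Q$. After blowing up $\Sigma$ over $0$, the saturated images of this flag are subbundles of $\mathcal Q$. The successive quotients are of the form $\cO(E_l)$, with $E_l$ supported on fibers. Then
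$$0=2s_2(\mathcal Q)=\Big(\sum_lE_l\Big)^2+\sum_lE_l^2.$$
By Zariski's lemma \cite[III.8.2]{BHPV} each term is non-positive, so $E_1^2=0$. Up to a multiple of $F$, the divisor $E_1$ is the zero divisor $Z$ of $\varphi|_{\mathcal L}$. By the same lemma, $Z$ is a rational multiple of the whole fiber over $0$. But the singular locus of $Q$ is a proper linear subspace, so it does not contain $\mathcal X_0$, and $\varphi(Q)$ is non-zero somewhere on that fiber. Hence $Z=0$, and $\varphi(Q)$ vanishes nowhere. As $Q$ was arbitrary, the claim follows.

We deduce that $D\deg\mathcal E=c_1(\mathcal Q)\cdot H=0$. The discriminant of $\mathcal E$ is then a non-zero section of a line bundle of degree zero on $\PP^1$, so it has no zeros. Thus $\mathcal E_0$ defines a smooth complete intersection which is invariant under $\lambda$. This contradicts the finiteness of its stabilizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
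Semistability follows from Theorem \ref{thm:monotone}. If $d\geq3$, then $\mu(R_n,\lambda)<0$ by Theorem \ref{thm:dual}, and so $\mu(R_q,\lambda)<0$ for all $q$ by Theorem \ref{thm:monotone}.

Let $d=2$. We keep the notation of the proof of Theorem \ref{thm:monotone}, and suppose that $z_q=0$ for some $q\leq n$, with $q<n$ if $c=2$. Then $z_q=\cdots=z_{n+1}=0$. We show that $v_{n+1}=0$. If $c\geq3$, we have $y_{n+1}=0$, so \eqref{eq:increasing} and \eqref{eq:recursion} give
$$ce\,v_{n+1}=\eta_ny_n\leq\eta_n\,ce\,v_{n+1},$$
while $\eta_n<1$ by \eqref{eq:eta}. If $c=2$, we have $y_n=y_{n+1}=0$ and we apply \eqref{eq:recursion} directly. In both cases all the $v_i$ vanish, hence so do all the $y_i$, $z_i$ and $a_i$. This contradicts Lemma \ref{lem:equality}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:walls}]
The Hilbert--Mumford function of the linearization $\cO(t_0,\ldots,t_n)$, with all $t_q>0$, is $\sum t_q\mu(R_q,\lambda)$. It is negative by Theorem \ref{thm:main}.

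Two stable points have the same image in a GIT quotient if and only if they lie in the same orbit. So for the second statement it is enough to see that $R_q$ determines $X$. At a general point $(x,\Lambda,h)\in J_q$, every tangent vector to $J_q$ induces a homomorphism $\psi\in T_\Lambda G_q$ with $h(\psi(x))=0$. Hence the conormal line to $\{R_q=0\}$ at $\Lambda$ is spanned by $x\otimes h$, and we recover the general point $x$ of $X$.
\end{proof}

\section{The remaining cases}
Our arguments leave two cases undecided.
\begin{enumerate}
\item For the dual of an intersection of two quadrics we have $\eta_q=1$ for all $q$. The vanishing of $\mu(R_n,\lambda)$ then forces equality in only every other inequality of \eqref{eq:increasing}. This is why Theorem \ref{thm:main} claims only semistability there.
\item For unequal degrees, we treat only the dual variety, and only when no equation is a quadric. Lemma \ref{lem:weights} still applies, but Lemma \ref{lem:concave} uses that the conormal variety is a product.
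\end{enumerate}

\end{document}
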